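\documentclass[10pt,a4paper]{amsart}
\usepackage[left=2.8cm, right=2.8cm, top=2.2cm, bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myques}[mythm]{Question}
\theoremstyle{definition}
\newtheorem{mydefn}[mythm]{Definition}
\newtheorem{myexample}[mythm]{Example}
\theoremstyle{remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}{\mathrm{wn}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
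\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\cok}{Coker}

\title{Purity for Perfectoidness with Bounded Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tongmu He proved that the perfectoidness of a filtered colimit of semi-stable algebras over $\overline{\mathbb{Z}_p}$ is detected by its residue fields and by its differentials. If the transition maps respect the generic points of the special fibres, he showed that these points suffice. We replace semi-stable algebras by arbitrary flat algebras of finite presentation with reduced special fibres, asking only that two numerical invariants of their singularities stay bounded. The base may be any pre-perfectoid field of characteristic $0$. With no hypothesis on the transition maps, the completed colimit is perfectoid as soon as its residue fields on the Shilov boundary are. The valuative and differential criteria also hold for all seminormal special fibres, bounded or not.

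Examples show that neither bound can be dropped, and that the Shilov boundary cannot be replaced by the generic points of the special fibre, even for semi-stable curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{mypara}
Proving that a $p$-adic algebra is perfectoid comes down to solving the congruences $a^p\equiv f \bmod p$. For an algebra attached to a tower of varieties, it is often much easier to solve them in valuation rings than in the algebra itself. Sen theory does this for all Shimura varieties at infinite level \cite{HeSen}. One is led to a pointwise form of Scholze's problem on the local nature of perfectoidness \cite[2.16]{SchSurvey}.
\end{mypara}

\begin{myques}
For which algebras, and at which points, can perfectoidness be tested on residue fields?
\end{myques}

\begin{mypara}
Let $L$ be a pre-perfectoid field extension of $\mathbb{Q}_p$ with valuation ring $\OO$, maximal ideal $\mm$ and residue field $k$. A flat $\OO$-algebra $R$ is \emph{pre-perfectoid} if Frobenius $R/p^{1/p}R\to R/pR$ is bijective, that is, if its $p$-adic completion is perfectoid. We write $\MM(R)$ for the Berkovich space of real valuations of $R$ over $\OO$, and $\kappa(x)$ for the valued residue field at $x\in\MM(R)$. The \emph{Shilov boundary} is the smallest closed subset of $\MM(R)$ on which every element of $R$ attains its maximal absolute value.

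He \cite{HePurity} treated the case where $L$ is an algebraic closure of a complete discrete valuation field with perfect residue field and $R=\colim R_\lambda$ is a filtered colimit of semi-stable algebras. He showed that $R$ is pre-perfectoid if all the fields $\kappa(x)$ are \cite[1.15, 10.23]{HePurity}, or if $\Omega^1_{R/\OO}\to\Omega^1_{R/\OO}[1/p]$ is almost surjective \cite[1.16]{HePurity}. His purity theorem \cite[1.12]{HePurity} says that the generic points of $\spec(R/\mm R)$ suffice under the following condition:
\begin{enumerate}
\item[$(\mathbf{G})$] the transition morphisms send generic points of special fibres to generic points.
\end{enumerate}
His proofs compute Galois cohomology by means of toric charts, and apply to certain log smooth schemes as well. We know of no earlier criterion of this kind for limits of more singular models.
\end{mypara}

\begin{mypara}\label{para:invariants}
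We call \emph{model} a flat $\OO$-algebra of finite presentation whose special fibre $A$ is reduced. Nothing is assumed on the generic fibre. We measure the singularities of a reduced $k$-algebra $A$ of finite type by two integers.

The weak normalization $A^{\wn}$ consists of the elements of the total ring of fractions having a $p^j$-th power in $A$ for some $j$. It is finite over $A$. For a prime $z$, let $\ell(z)$ be the length of the largest submodule of finite length of $(A^{\wn}/A)_z$. It vanishes for all but finitely many $z$. The \emph{defect} and the \emph{multiplicity} of $A$ are
\begin{align}
\delta(A)=\max_{z_0\subsetneq\cdots\subsetneq z_j}\ \sum_{i=0}^j\ell(z_i),\qquad
e(A)=\max_{z\text{ maximal}}\ \sum_{\eta\subseteq z\text{ minimal}}\mult(A_z/\eta),
\end{align}
where $\mult$ is the Hilbert--Samuel multiplicity. Thus $\delta(A)=0$ exactly when $A$ is weakly normal, for instance normal or semi-stable. An ordinary cusp has $\delta=1$ and $e=2$.

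A system of models has \emph{bounded singularities} if $\delta$ and $e$ are bounded on its special fibres. This holds whenever all the special fibres are \'etale locally smooth over one reduced $k$-scheme of finite type, however singular (\ref{lem:smooth}). The dimensions need not be bounded.
\end{mypara}

\begin{mythm}[see \ref{thm:valuative}, \ref{thm:purity}]\label{intro:main}
Let $R$ be the colimit of a directed system of models with bounded singularities. The following conditions are equivalent:
\begin{enumerate}
\item $R$ is pre-perfectoid.
\item $\Omega^1_{R/\OO}\to\Omega^1_{R/\OO}[1/p]$ is almost surjective.
\item $\kappa(x)$ is pre-perfectoid for every $x\in\MM(R)$.
\item $\kappa(x)$ is pre-perfectoid for every $x$ in the Shilov boundary.
\end{enumerate}
\end{mythm}

Several unbounded classes can be treated too. Call a flat $\OO$-algebra $R$ \emph{$F$-split} if Frobenius $R/p^{1/p}R\to R/pR$ has a module retraction. Semi-stable and poly-stable algebras are $F$-split, and so are pre-perfectoid algebras (\ref{exam:split}). The next two theorems contain \ref{intro:main} and the three theorems of He quoted above.

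\begin{mythm}[Valuative and differential criteria, see \ref{thm:valuative}]\label{intro:valuative}
Let $R=\colim R_\lambda$. Conditions {\rm(1), (2), (3)} are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] the $R_\lambda$ are models with special fibres of bounded defect;
\item[(b)] the $R_\lambda$ are models with seminormal special fibres;
\item[(c)] the $R_\lambda$ are $F$-split, with no finiteness assumption.
\end{enumerate}
\end{mythm}

\begin{mythm}[Purity, see \ref{thm:purity}, \ref{thm:generic}]\label{intro:purity}
Condition {\rm(4)} is also equivalent to {\rm(1)} in case {\rm(c)}, and in cases {\rm(a)} and {\rm(b)} if the multiplicities are bounded. In case {\rm(a)}, if $(\mathbf{G})$ holds, then $R$ is pre-perfectoid if and only if its local rings at the generic points of $\spec(R/\mm R)$ are, whatever the multiplicities.
\end{mythm}

\begin{mypara}
Both bounds in \ref{intro:main} are needed. The implication $(3)\Rightarrow(1)$ fails for a tower of curves of multiplicity at most $3$ (\ref{exam:defect}), and $(4)\Rightarrow(1)$ fails for a tower of surfaces of defect $0$ (\ref{exam:mult}). Moreover, $(\mathbf{G})$ cannot simply be deleted from He's purity theorem (\ref{exam:annuli}). Theorem \ref{intro:purity} shows that it can be deleted once generic points are replaced by the Shilov boundary, which is new already for semi-stable algebras.

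We do not know whether (a) and (b) can be merged, by defining the defect with the seminormalization in place of the weak normalization. We do not discuss the horizontal divisors or the completed cohomology considered in \cite{HePurity}.
\end{mypara}

\begin{mypara}
Our proofs use no Galois cohomology. They rest on three estimates at finite level.

First, if the defect is at most $r$, an element which is a $p^{r+1}$-th power modulo $p$ at the generic points is globally a $p$-th power modulo $p^\eps$, with $\eps>0$ depending only on $r$ (\ref{thm:defect}). The argument is an analogue over $\OO$ of the stabilization of the kernels of Frobenius on local cohomology, as in \cite{HS}.

Second, being a $p$-th power modulo $p^t$ can be tested in valuation rings exactly when the special fibre is seminormal (\ref{thm:seminormal}). This is proved by computing an Euler characteristic modulo an inseparable degree, in the spirit of Raynaud's theorem on cohomological flatness \cite{Raynaud}.

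Third, we apply a Frobenius splitting \cite{MR} of a Noether normalization to the characteristic polynomial of an element $f$. The resulting polynomial, evaluated at $f$, is small on those components where $f$ is a high power, and is not small at points where $f$ is far from being a power (\ref{prop:mult}).

The first two estimates pass to the limit by He's compactness argument. The third needs more, since Shilov boundaries are not functorial. For it we adapt two tools of Choquet theory, Bauer's minimum principle \cite{Bauer} and Simons' inequality \cite{Simons}. The implication $(2)\Rightarrow(3)$ is due to Gabber--Ramero and He.
\end{mypara}

\begin{mypara}
Section \ref{sec:models} collects facts on models. Sections \ref{sec:defect} and \ref{sec:seminormal} prove the first two estimates. Section \ref{sec:shilov} contains the Choquet theory, which is combined with the third estimate in Section \ref{sec:max}. The criteria are deduced in Section \ref{sec:criteria}, and Section \ref{sec:examples} gives the counterexamples.
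\end{mypara}

\section{Notation and Conventions}

\begin{mypara}
A \emph{pre-perfectoid field} is a field with a non-discrete valuation of height $1$ and residue characteristic $p$, such that Frobenius is surjective on its valuation ring modulo $p$. We fix such a field $L$ of characteristic $0$ and normalize its valuation by $v(p)=1$. Its residue field $k$ is perfect and its value group is $p$-divisible \cite[3.2]{Sch}. We write $p^t$ for an element of $L$ of valuation $t$; this notation implies that $t\in v(L^\times)$. A map is \emph{almost surjective} if its cokernel is killed by $\mm$. Reduction modulo $\mm$ is denoted by $g\mapsto\bar g$.
\end{mypara}

\begin{mypara}\label{para:powers}
Let $R$ be an $\OO$-algebra and $0\leq t\leq1$. An element is a \emph{$p^n$-th power modulo $p^t$} if it has the form $a^{p^n}+p^tb$ with $a,b\in R$. These elements form an $\OO$-subalgebra, the preimage of the image of the ring homomorphism
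\begin{align}
\varphi^n:R/p^{t/p^n}R\longrightarrow R/p^tR,\qquad a\mapsto a^{p^n}.
\end{align}
The formation of $\varphi^n$ commutes with localization and \'etale base change. Hence the property can be checked in the local rings at the primes of $R/\mm R$, or after a faithfully flat ind-\'etale extension.

We call $R$ \emph{$p$-root closed} if it is flat and contains every $a\in R[1/p]$ with $a^p\in R$. For flat $R$, this is equivalent to the injectivity of $\varphi:R/p^{1/p}R\to R/pR$. It is preserved by filtered colimits.
\end{mypara}

\begin{mypara}\label{para:berkovich}
A point $x\in\MM(R)$ is a valuation $v_x:R\to[0,\infty]$ extending $v$. For $g\in R[1/p]$, we write $v(g)$ for the function $x\mapsto v_x(g)$. With the weakest topology making these functions continuous, $\MM(R)$ is compact Hausdorff, and $\MM(\colim R_\lambda)=\lim\MM(R_\lambda)$. The field $\kappa(x)$ is the fraction field of $R/v_x^{-1}(\infty)$, and $V_x$ is its valuation ring.

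For flat $R$, the space $\MM(R)$ is the Berkovich spectrum of $\widehat R[1/p]$. It is empty only if $R=pR$ \cite[1.2.1]{Ber}, a case in which all our criteria are trivial. If $g\in R[1/p]$ and $v(g)>0$ everywhere, the spectral radius formula \cite[1.3.1]{Ber} gives $g^{p^n}\in R$ for large $n$. Thus, if $R$ is $p$-root closed,
\begin{align}\label{eq:spectral}
v(g)>0\text{ on }\MM(R)\quad\Longrightarrow\quad g\in R.
\end{align}
\end{mypara}

\begin{mypara}\label{para:distance}
For $f\in R$ and $x\in\MM(R)$, we put
\begin{align}
d^n_x(f)=\min\Big(1,\ \sup_{a\in\kappa(x)}v_x(f-a^{p^n})\Big).
\end{align}
This is the supremum of the $t\leq 1$ such that $f$ is a $p^n$-th power modulo $p^t$ in $V_x$. It equals $1$ if $\kappa(x)$ is pre-perfectoid. For $t<1$, the set $\{x\mid d^n_x(f)>t\}$ is the union of the open sets
\begin{align}\label{eq:opens}
\{\,v(c^{p^n}f-b^{p^n})>t+p^nv(c)\,\},\qquad b,c\in R.
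\end{align}
So $d^n_x(f)$ is lower semicontinuous in $x$. If $R=\colim R_\lambda$ and $x=(x_\lambda)$, then $d^n_{x_\lambda}(f)$ increases to $d^n_x(f)$.
\end{mypara}

\section{Preliminaries on Models}\label{sec:models}

\begin{mylem}\label{lem:root}
Let $R$ be $p$-root closed, $f\in R$ and $0\leq\tau<t\leq1$.
\begin{enumerate}
\item If $p^\tau f$ is a $p^n$-th power modulo $p^t$, then $f$ is a $p^n$-th power modulo $p^{t-\tau}$.
\item $f^{p^j}$ is a $p^{n+j}$-th power modulo $p^t$ if and only if $f$ is a $p^n$-th power modulo $p^{t/p^j}$.
\item If every element of $R$ is a $p$-th power modulo $p^t$, then $R$ is pre-perfectoid.
\end{enumerate}
\end{mylem}
\begin{proof}
(1) If $p^\tau f=a^{p^n}+p^tb$, then $a\in p^{\tau/p^n}R$, and we divide by $p^\tau$. (2) is the injectivity of $\varphi^j$. (3) Let $R'$ be the $\OO$-subalgebra of $p$-th powers modulo $p$. From $R=R'+p^tR$ we get $R=R'+p^{jt}R$ for all $j$, so $R=R'$.
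\end{proof}

Recall that a flat $\OO$-algebra of finite type is finitely presented. Likewise, an $\OO$-flat finite module over $\OO[X]=\OO[X_1,\dots,X_d]$ is finitely presented \cite[053E]{Stacks}. In particular $\OO[X]$ is coherent.

\begin{mylem}\label{lem:content}
Let $S$ be a localization of $\OO[X]$, let $N$ be a finitely presented $S$-module killed by a power of $p$, and let $0\neq x\in N$. Then there is a largest $t$ with $x\in p^tN$.
\end{mylem}
\begin{proof}
Let $\tau$ be the supremum of these $t$. We may assume $\tau>0$.

Suppose first that $\tau\in v(L^\times)$. The annihilator $J$ of $x$ in $N/p^\tau N$ contains $\mm$, and is finitely generated by coherence. Choose generators with coefficients in a Noetherian local subring $(\OO_0,\mm_0,k_0)$ dominated by $\OO$, and write $\mm_0\OO=\pi\OO$. Then $S/J$ is a localization of the base change of a $k_0$-algebra to $\OO/\pi$, so it is flat over $\OO/\pi$. Write $\pi=ab$ with $a,b\in\mm$, and tensor the injection $a:\OO/b\to\OO/\pi$ with $S/J$. We find that the zero endomorphism of $S/J$ is injective. Hence $J=S$ and $x\in p^\tau N$.

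In general, choose an extension $\OO\to\OO'$ of valuation rings of height $1$ such that $\tau$ is a value of $\OO'$. The same argument gives $x\in p^\tau(N\otimes\OO')$. The $\OO$-module $N$ is a filtered colimit of finite direct sums $N_i$ of modules $\OO/a$. So some preimage $x_i\in N_i$ of $x$ lies in $p^\tau(N_i\otimes\OO')$. Its non-zero coordinates have valuations at least $\tau$, and the least of these is a $t\geq\tau$ with $x\in p^tN$.
\end{proof}

\begin{mycor}\label{cor:content}
Let $R$ be a model with special fibre $A$. Let $B$ be either $R$ or its local ring $R_z$ at a prime $z$ of $A$.
\begin{enumerate}
\item Every $g\in B\setminus\bigcap_jp^jB$ can be written $p^\tau g_0$ with $\bar g_0\neq0$. The ring $B$ is $p$-root closed.
\item $R_z$ is $p$-adically separated. For a minimal prime $\eta$ of $A$, the ring $R_\eta$ is a valuation ring with value group $v(L^\times)$, and we regard $\eta$ as a point of $\MM(R)$. For $g\in R$, the minimum of $v(g)$ is attained at one of these points.
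\item Let $g_1,\dots,g_s\in B$ and $W=\{\sum_i a_i^{p^n}g_i+pb\mid a_i,b\in B\}$. For $f\in B\setminus W$, there is a largest $\tau$ with $f\in W+p^\tau B$.
\end{enumerate}
\end{mycor}
\begin{proof}
(1) Apply \ref{lem:content} to $B/p^jB$. The second assertion follows because $\bar g_0^{\,p}\neq0$.

(2) The quotient of $R_z$ by $I=\bigcap_j p^jR_z$ is flat, so $I$ is finitely generated. As $I=pI$, Nakayama's lemma gives $I=0$. The rest follows from (1), since $A$ embeds in the product of the fields $A_\eta$.

(3) Write $B$ as a quotient of a localization $S$ of $\OO[X]$. The map $\varphi^n$ is finite free for $\OO[X]$. Hence $B/W$ is a finitely presented $S$-module for the action through $p^n$-th powers, and \ref{lem:content} applies.
\end{proof}

\begin{mylem}\label{lem:smooth}
Let $A\to A_1$ be a smooth homomorphism of reduced $k$-algebras of finite type. Then $\delta(A_1)\leq\delta(A)$ and $e(A_1)\leq e(A)$, with equalities if it is faithfully flat.
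\end{mylem}
\begin{proof}
We have $A_1^{\wn}=A^{\wn}\otimes_AA_1$ (cf.\ \cite{Man}). For an \'etale map, this is the compatibility of Frobenius with base change. For a polynomial ring, it is checked on coefficients. Let $z_1$ be a prime over $z$. As the fibres are reduced, $\ell(z_1)=\ell(z)$ if $z_1$ is generic in its fibre, and $\ell(z_1)=0$ otherwise. A chain of primes generic in their fibres maps injectively to $\spec(A)$. In the faithfully flat case, every chain lifts to such a chain by going-down. This settles $\delta$.

If $z_1$ is maximal, so is $z$. For a minimal $\eta\subseteq z$, the ring $(A_1/\eta A_1)_{z_1}$ is reduced and equidimensional, and has the multiplicity of $A_z/\eta$. This settles $e$.
\end{proof}

\section{Roots in Models of Bounded Defect}\label{sec:defect}

In this section, $R$ is a model with special fibre $A$. A property holds \emph{off} a prime $z$ of $A$ if it holds in $R_y$ for all primes $y\subsetneq z$ of $A$.

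\begin{myprop}\label{prop:local}
Let $z$ be a non-minimal prime of $A$, $\ell=\ell(z)$, $i\geq1$ and $0<t\leq1$. If $f\in R_z$ is a $p^{i+\ell}$-th power modulo $p^t$ off $z$, then it is a $p^i$-th power modulo $p^{t/p^{2i\ell}}$ in $R_z$.
\end{myprop}
\begin{proof}
We start with $i=1$, and put $n=\ell+1$. Let $E$ be the set of elements of $A_z$ which are $p^n$-th powers in $A_y$ for all $y\subsetneq z$. Let $A_z$ act on $E$ through $p^n$-th powers. Extraction of $p^n$-th roots embeds $E/A_z^{p^n}$ into the part of $(A^{\wn}/A)_z$ supported at $z$. Hence
\begin{align}\label{eq:length}
\length(E/A_z^{p^n})\leq\ell.
\end{align}

Suppose that $\ell=0$ and that $f$ is not a $p$-th power modulo $p^t$. By \ref{cor:content}.(3), write $f=a^p+p^\tau g$ with $\tau<t$ maximal. By \ref{lem:root}.(1), we have $\bar g\in E=A_z^p$. This contradicts the maximality of $\tau$.

Suppose that $\ell\geq1$. For $0\leq j\leq n$, put $s_j=t/p^{n-j}$. Let $K_j\subseteq R_z$ be the subalgebra of elements which, modulo $p^{s_j}$, are $p^j$-th powers in $R_z$ and $p^n$-th powers off $z$. Their images in $A_z$ form a chain of submodules
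\[
A_z^{p^n}\subseteq E_n\subseteq E_{n-1}\subseteq\cdots\subseteq E_0\subseteq E.
\]
By \eqref{eq:length}, we have $E_{j+1}=E_j$ for some $j<n$. Choose $g_1,\dots,g_s\in K_{j+1}$ whose images generate $E_j$, and form $W\subseteq K_{j+1}$ as in \ref{cor:content}.(3).

We claim that $f^{p^j}\in W+p^{s_j}R_z$. If not, write $f^{p^j}=w+p^\tau g$ with $w\in W$ and $\tau<s_j$ maximal. Modulo $p^{s_{j+1}}$, both $f^{p^j}$ and $w$ are $p^j$-th powers in $R_z$ and $p^n$-th powers off $z$. Since $s_{j+1}-\tau\geq s_j$, \ref{lem:root}.(1) gives $g\in K_j$. Hence $g\in W+\mm R_z$. As $W$ is an $\OO$-module, this contradicts the maximality of $\tau$.

By the claim, $f^{p^j}$ is a $p^{j+1}$-th power modulo $p^{s_j}$. By \ref{lem:root}.(2), $f$ is a $p$-th power modulo $p^{t/p^n}$. As $n\leq2\ell$, the case $i=1$ is proved.

For $i>1$, put $t'=t/p^{2\ell}$ and write $f\equiv a^p$ modulo $p^{t'}$. By \ref{lem:root}.(2), $a$ is a $p^{i-1+\ell}$-th power modulo $p^{t'/p}$ off $z$. We apply the case $i-1$ to $a$ and raise to the $p$-th power.
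\end{proof}

\begin{mythm}\label{thm:defect}
Assume that $\delta(A)\leq r$, and let $0<t\leq1$. If $f\in R$ is a $p^{r+1}$-th power modulo $p^t$ in $R_\eta$ for every minimal prime $\eta$ of $A$, then $f$ is a $p$-th power modulo $p^{t/p^{2r(r+1)}}$ in $R$.
\end{mythm}
\begin{proof}
Let $\delta(z)\leq r$ be the largest sum $\sum\ell(z_i)$ over the chains of primes contained in $z$. Then $\delta(y)\leq\delta(z)-\ell(z)$ for $y\subsetneq z$. We show, by induction on the height of $z$, that $f$ is a $p^{r+1-\delta(z)}$-th power modulo $p^{t/p^{2(r+1)\delta(z)}}$ in $R_z$.

For minimal $z$, this is the hypothesis. Otherwise, put $i=r+1-\delta(z)$. By induction, $f$ is a $p^{i+\ell(z)}$-th power modulo $p^{t/p^{2(r+1)(\delta(z)-\ell(z))}}$ off $z$. Since $1\leq i\leq r+1$, \ref{prop:local} completes the induction. The theorem follows by \ref{para:powers}.
\end{proof}

\section{Modifications of Models with Seminormal Special Fibre}\label{sec:seminormal}

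A reduced Noetherian ring $A$ is \emph{seminormal} if it contains every element $u$ of its total ring of fractions with $u^2,u^3\in A$. For algebras of finite type over a field, seminormality is preserved by localization and by separable extension of the base field, and it descends along any extension of the base field (\cite{GT}; see also \cite[\S1.4]{KL}).

\begin{myprop}\label{prop:dvr}
Let $D$ be a discrete valuation ring with uniformizer $\pi$, and let $R$ be a flat $D$-algebra of finite type such that $A=R/\pi R$ is reduced and seminormal. Let $Y\to\spec(R)$ be a proper morphism which is an isomorphism on generic fibres, with $Y$ flat over $D$. Then $A=H^0((Y_s)_{\red},\OO_{(Y_s)_{\red}})$, where $Y_s$ is the special fibre.
\end{myprop}
\begin{proof}
Let $A'$ be the right-hand side, a reduced finite $A$-algebra. As $A$ is reduced, $R$ is integrally closed in $R[1/\pi]$, so $H^0(Y,\OO_Y)=R$. By Zariski's connectedness theorem, $\spec(A')\to\spec(A)$ is a homeomorphism. For a minimal prime $\eta$ of $A$, the ring $R_\eta$ is a discrete valuation ring, so $Y\to\spec(R)$ is an isomorphism over it. Thus $A'$ lies between $A$ and its total ring of fractions.

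Suppose that $A'\neq A$. Localize at a minimal prime of the support of $A'/A$. Then $A$ and $A'$ are local and $A'/A$ has finite non-zero length. If $u$ lies in the maximal ideal of $A'$, all large powers of $u$ lie in $A$. Seminormality excludes a largest power outside $A$, so $u\in A$. Therefore
\[
\length_A(A'/A)=q-1,
\]
where $q>1$ is the degree of the residue field extension. The $A$-length of any $A'$-module of finite length is divisible by $q$.

For a finite $A$-module $M$, the map $\iota_M:M\to M\otimes_AA'$ has kernel and cokernel of finite length. Put
\[
\chi(M)=\length_A\ke(\iota_M)-\length_A\cok(\iota_M)\in\mathbb{Z}/q\mathbb{Z}.
\]
For $M_1\subseteq M_2$, the kernel of $M_1\otimes_A A'\to M_2\otimes_A A'$ is an $A'$-module of finite length. So the snake lemma shows that $\chi$ is additive in short exact sequences. We have $\chi(A)=1$. If $M$ is an $A'$-module, then $\iota_M$ is injective and its cokernel is isomorphic to the $A'$-module $\ke(M\otimes_AA'\to M)$. Hence $\chi(M)=0$ in this case.

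We compute $\chi(Y_s)=\sum_i(-1)^i\chi(H^i(Y_s,\OO_{Y_s}))$ in two ways. First filter $\OO_{Y_s}$ by the powers of its nilradical. The cohomology groups of the graded pieces are $A'$-modules, so $\chi(Y_s)=0$. Next put $T^i=H^i(Y,\OO_Y)$, and consider the exact sequences
\[
0\to T^i/\pi T^i\to H^i(Y_s,\OO_{Y_s})\to T^{i+1}[\pi]\to0.
\]
For $i>0$, the finite module $T^i$ is killed by a power of $\pi$. By d\'evissage, $\chi$ extends additively to such modules, so $\chi(T^i/\pi T^i)=\chi(T^i[\pi])$. It follows that $\chi(Y_s)=\chi(A)=1$, contradicting $q>1$.
\end{proof}

\begin{mythm}\label{thm:seminormal}
For a model $R$ with special fibre $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is seminormal.
\item For every $0<t\leq1$, an element of $R$ which is a $p$-th power modulo $p^t$ in $V_x$ for all $x\in\MM(R)$ is a $p$-th power modulo $p^t$ in $R$.
\end{enumerate}
\end{mythm}
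\begin{proof}
$(1)\Rightarrow(2)$. If $f$ is a counterexample, write $f=a^p+p^\tau g$ with $\tau<t$ maximal (\ref{cor:content}). Then $\bar g\notin A^p$, while $d^1_x(g)>0$ for all $x$ by \ref{lem:root}.(1) applied to $V_x$. By compactness, there are finitely many pairs $(b,c)$ in $R^2$, a non-zero $\pi\in\mm$ and an integer $N$ such that $\MM(R)$ is covered by the sets
\begin{align}\label{eq:cover}
\{\,v(c)<N,\ \ v(c^pg-b^p)>v(\pi c^p)\,\}.
\end{align}
Let $Y\to\spec(R)$ be the blow-up of the product, over these pairs, of the ideals
\[
(c,p^N),\qquad(c^pg-b^p,\ \pi c^p,\ \pi p^{pN}),\qquad(b,c,p^N).
\]
It is projective and an isomorphism on generic fibres. The scheme $Y$ is flat over $\OO$, hence finitely presented.

We claim that $g$ is locally a $p$-th power on $Y_s$. Let $B$ be the local ring of $Y$ at a point of $Y_s$. Choose a point of $\MM(B)$ and a pair $(b,c)$ satisfying \eqref{eq:cover} there. In $B$, each of the three ideals is generated by one of its listed generators. The strict inequalities force $c\mid p^N$ and $c^pg-b^p=\pi c^ph$ for some $h\in B$. In particular, $c$ is a non-zero-divisor. Moreover, one of $b,c$ divides the other. If $c=ub$, then $u^p(g-\pi h)=1$ and $u$ is a unit. So $b/c\in B$ in both cases, and $g=(b/c)^p+\pi h$. This proves the claim.

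By \cite[8.10.5, 11.2.6]{EGA}, the flat schemes $Y$ and $\spec(R)$, the proper morphism between them, the element $g$ and its local roots descend to a Noetherian local subring $\OO_0$ dominated by $\OO$. Choose a discrete valuation ring $D$ dominating $\OO_0$ with the same fraction field \cite[00PH]{Stacks}. Base change to $D$ gives $Y_1\to\spec(R_1)$, with special fibre $A_1$ of $R_1$. Let $K$ be a common extension of $k$ and of the residue field of $D$ over that of $\OO_0$. Since $k$ is perfect, $A_1\otimes K=A\otimes_kK$ is reduced and seminormal, and hence so is $A_1$.

On $(Y_{1,s})_{\red}$, the local $p$-th roots of $g$ are unique, so they glue. By \ref{prop:dvr}, $g$ is a $p$-th power in $A_1$. Then $\bar g\in A\cap(A^p\otimes_kK)=A^p$, a contradiction.

$(2)\Rightarrow(1)$. Let $u$ be an element of the total ring of fractions such that $u^2=\bar a$ and $u^3=\bar b$ with $a,b\in R$. Write $p=2i+3j$ with $i,j\geq0$, and put $g=a^ib^j$. In the residue field of any $V_x$, we have $a^3=b^2$, so $g$ equals $0$ or $(b/a)^p$. Thus $d^1_x(g)>0$ for all $x$, uniformly by compactness. By (2), $u^p=\bar g\in A^p$, so $u\in A$.
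\end{proof}

\section{Preliminaries on Shilov Boundaries}\label{sec:shilov}

\begin{mypara}\label{para:cone}
Let $R$ be $p$-root closed with $\MM(R)\neq\emptyset$, and let $S\subseteq R[1/p]$ be a subring containing $1/p$. Let $\MM_S$ be the compact Hausdorff quotient of $\MM(R)$ obtained by restricting valuations to $S$. Let $\CC_S$ be the set of continuous functions
\[
v(h)/j:\MM_S\longrightarrow[0,\infty],\qquad h\in S\cap R,\quad j\in\mathbb{N}_{>0}.
\]
It separates points and is stable under sums and positive rational multiples. By \eqref{eq:spectral}, if $u\in\CC_S$ and $c\in\mathbb{Q}$ satisfy $u>c$ everywhere, then $u-c\in\CC_S$.

A closed subset $P\subseteq\MM_S$ is a \emph{peak set} if, for every open $N\supseteq P$ and every $\eps>0$, there is $u\in\CC_S$ with $u\leq\eps$ on $P$ and $u\geq1$ outside $N$. By scaling, $1$ may be replaced by any positive constant. A \emph{peak point} is a point forming a peak set.

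The whole space is a peak set. Intersections of peak sets are peak sets. Indeed, by compactness it suffices to treat two sets $P_1,P_2$. Given $N\supseteq P_1\cap P_2$, we choose open sets $N_i\supseteq P_i$ with $N_1\cap N_2\subseteq N$, and add the two functions.
\end{mypara}

\begin{mylem}[cf.\ \cite{Bauer}]\label{lem:bauer}
The limit $\psi$ of an increasing sequence in $\CC_S$ attains its minimum at a peak point.
\end{mylem}
\begin{proof}
Let $P$ be a non-empty peak set. As $\psi$ is lower semicontinuous, it attains its minimum $m$ on $P$ along a non-empty closed set $P'$. We claim that $P'$ is a peak set. We may assume $m<\infty$.

Let $N\supseteq P'$ be open and $\eps>0$. Choose an integer $j>0$ with $\psi>m+1/j$ on $P\setminus N$. By compactness, some term $u\leq\psi$ of the sequence satisfies $u>m-\eps/j$ on $P$ and $u>m+1/j$ on $P\setminus N$. Take a rational $c$ with $jm-2\eps<c<jm-\eps$, and put $u'=ju-c$. Then $u'\leq2\eps$ on $P'$, and
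\[
N'=\{u'>0\}\cap\big(N\cup\{u'>1\}\big)
\]
is an open neighbourhood of $P$. Choose $u''\in\CC_S$ with $u''\leq\eps$ on $P$ and $u''\geq1+jm$ outside $N'$. The function $u'+u''$ is everywhere positive, so it lies in $\CC_S$. It is at most $3\eps$ on $P'$ and at least $1$ outside $N$. This proves the claim.

In particular, the minimum locus of $\psi$ in $\MM_S$ is a peak set. By Zorn's lemma, it contains a minimal non-empty peak set. By the claim, every function in $\CC_S$ is constant on the latter, which is therefore a point.
\end{proof}

\begin{mypara}\label{para:shilov}
A closed subset of $\MM(R)$ is a \emph{boundary} if each $v(g)$ with $g\in R$ attains its minimum on it. By definition, every peak point of $\MM_S$ lies in the image of every boundary. Taking $S=R[1/p]$ in \ref{lem:bauer}, we see that the closure of the set of peak points is the smallest boundary. This is the Shilov boundary $\Gamma(R)$. Its existence is due to Guennebaud and Escassut--Ma\"inetti; see \cite{Dine} for its relation with generic points. If $R$ is a model, every point of $\Gamma(R)$ comes from a minimal prime of the special fibre, by \ref{cor:content}.(2).
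\end{mypara}

\begin{mylem}[cf.\ \cite{Simons}]\label{lem:simons}
Let $(u_i)_{i\geq1}$ be a sequence in $\CC_S$, and let $x\in\MM_S$ and $\alpha\in\mathbb{R}$ satisfy $u_i(x)\leq\alpha$ for all $i$. For every $\eps>0$, there is a peak point $y$ with $\liminf_iu_i(y)\leq\alpha+\eps$.
\end{mylem}
\begin{proof}
We adapt the usual proof of Simons' inequality. Let $K_j$ be the set of functions $\sum_{i>j}c_iu_i$ with $c_i\geq0$ and $\sum c_i=1$, where $0\cdot\infty=0$. These are increasing limits of functions in $\CC_S$. Starting from $\psi_0=0$, choose inductively $w_j\in K_j$ with
\[
\min(2^j\psi_j+w_j)\geq\sup_{w\in K_j}\min(2^j\psi_j+w)-2^{-j-1}\eps,
\]
and put $\psi_{j+1}=\psi_j+2^{-j-1}w_j$. The supremum is finite, by evaluation at $x$. Put $r_j=\sum_{i\geq j}2^{j-i-1}w_i\in K_j$. Then
\[
2^jr_0=2^j\psi_j+r_j,\qquad 2r_j=w_j+r_{j+1}.
\]
By \ref{lem:bauer}, $r_0$ attains its minimum at a peak point $y$. We have $r_0(y)\leq r_0(x)\leq\alpha$, so all these functions are finite at $y$. Taking $w=r_j$ above gives $w_j(y)\geq r_j(y)-2^{-j-1}\eps$. Hence $r_{j+1}(y)\leq r_j(y)+2^{-j-1}\eps$. It follows that $\inf_{i>j}u_i(y)\leq r_j(y)\leq\alpha+\eps$ for every $j$.
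\end{proof}

\section{A Maximum Principle for the Distance to Powers}\label{sec:max}

\begin{mydefn}
Let $m,n,C$ be positive integers. A $p$-root closed algebra $R$ has \emph{property $\mathbf{P}(m,n,C)$} if, for all $f\in R$ and $x\in\MM(R)$, there is $g\in R$ such that
\[
v_y(g)\geq d^n_y(f)\ \text{ for all }y\in\Gamma(R),\qquad\text{and}\qquad\min(1,v_x(g))\leq C\,d^m_x(f).
\]
\end{mydefn}

\begin{mythm}\label{thm:max}
Let $R=\colim R_\lambda$, where each $R_\lambda$ has property $\mathbf{P}(m,n,C)$. Then, for all $f\in R$ and $x\in\MM(R)$,
\begin{align}
C\,d^m_x(f)\geq\min_{y\in\Gamma(R)}d^n_y(f).
\end{align}
\end{mythm}
\begin{proof}
Put $\alpha=C\,d^m_x(f)$, and suppose that $\alpha<t<\min_{y\in\Gamma(R)}d^n_y(f)$. A finite union $U$ of sets \eqref{eq:opens} contains $\Gamma(R)$. Lift $f$ and the elements defining $U$ to some $R_{\lambda_0}$. For $\lambda\geq\lambda_0$, they define open sets $U_\lambda\subseteq\MM(R_\lambda)$ with preimage $U$, on which $d^n(f)>t$.

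Call a pair $(h,j)\in R\times\mathbb{N}_{>0}$ \emph{admissible} if $v(h)>j$ outside $U$. We claim that, for each finite set $F$ of admissible pairs, there is $g_F\in R$ with
\begin{align}\label{eq:gF}
v_x(g_F)\leq\alpha,\qquad v(g_F)+v(h)/j\geq t\ \text{ on }\MM(R)\text{ for all }(h,j)\in F.
\end{align}
Lift the elements $h$ to a finite level. The compact sets $\{v(h)\leq j\}\setminus U_\lambda$ have empty inverse limit, so they are all empty for some $\lambda$. Let $g_F\in R_\lambda$ be given by $\mathbf{P}(m,n,C)$ for $f$ and the image of $x$. Since $\alpha<1$, we get $v_x(g_F)\leq\alpha$. At a point of $\Gamma(R_\lambda)$, either $v(g_F)>t$ or $v(h)>j$. So $v(hg_F^j)\geq jt$ on $\Gamma(R_\lambda)$, hence on all of $\MM(R_\lambda)$. This proves the claim.

Choose a countable subring $S\subseteq R[1/p]$ containing $1/p$, $f$ and the elements defining $U$, and containing $g_F$ whenever the elements $h$ occurring in $F$ lie in $S$. Such a ring is obtained as an increasing union of countable subrings. Enumerate the admissible pairs with $h\in S$. Let $F_i$ consist of the first $i$ of them, and put $u_i=v(g_{F_i})\in\CC_S$.

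The set $U$ is the preimage of an open subset of $\MM_S$, which contains every peak point $y$ by \ref{para:shilov}. Hence, for every $\eps>0$, some admissible pair with $h\in S$ satisfies $v_y(h)/j\leq\eps$. By \eqref{eq:gF}, we get $\liminf_iu_i(y)\geq t$ at every peak point, while $u_i(x)\leq\alpha<t$. This contradicts \ref{lem:simons}.
\end{proof}

\begin{mypara}\label{exam:split}
A flat $\OO$-algebra $R$ is $F$-split if there is an additive map $\sigma:R/pR\to R/p^{1/p}R$ with $\sigma(1)=1$ and $\sigma(a^pb)=a\sigma(b)$. Such an algebra is $p$-root closed. A pre-perfectoid algebra is $F$-split, with $\sigma=\varphi^{-1}$.

The semi-stable chart
\[
\OO[T_0,\dots,T_b,T_{b+1}^{\pm1},\dots,T_c^{\pm1}]/(T_0\cdots T_b-a)
\]
is graded by the lattice $\mathbb{Z}^{c+1}/\mathbb{Z}(1,\dots,1,0,\dots,0)$. Its piece of degree $\nu$ is free on a monomial $T_\nu$, and $T_\nu^p=T_{p\nu}$. Projection to the degrees divisible by $p$ gives a splitting. The same holds for tensor products of charts. The existence of a splitting passes to \'etale algebras. For algebras of finite presentation it also descends along \'etale coverings, because the cokernel of $\varphi$ is finitely presented. Hence all affine semi-stable and poly-stable schemes are $F$-split. Their special fibres $A$ have defect $0$, since $\sigma(u^p)=u$ for every fraction $u$ with $u^p\in A$.
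\end{mypara}

\begin{myprop}\label{prop:split}
Let $R$ be $F$-split, let $f\in R$, and let $a\in R$ lift $\sigma(f)$. Then $g=f-a^p$ satisfies $v_y(g)\geq d^1_y(f)$ for all $y\in\Gamma(R)$. In particular, $R$ has property $\mathbf{P}(1,1,1)$.
\end{myprop}
\begin{proof}
Suppose that $v_y(g)+2p\eps<t<d^1_y(f)$ with $\eps>0$. After scaling the numerator and denominator of an approximate root of $f$, we find $b,c\in R[1/p]$ such that $y$ lies in the open set
\[
N=\{\,0<v(c)<\eps,\ \ v(b)>0,\ \ v(c^pf-b^p)>t,\ \ v(g)+2p\eps<t\,\}.
\]
The complement of $N$ is not a boundary, so some $v(h)$ has a finite minimum attained only in $N$. Replace $h$ by a scalar multiple of a large power. We may then assume that $0<\min v(h)<\eps$, and that $v(h)$ is as large as we wish outside $N$. By \eqref{eq:spectral}, we get $hb,hc\in R$ and $(hc)^pf\equiv(hb)^p$ modulo $p^t$.

Applying $\sigma$ gives $hca\equiv hb$ modulo $p^{t/p}$, so $(hc)^pg\in p^tR$. At a point of $N$ where $v(h)$ is minimal, this yields $v(g)\geq t-2p\eps$, contrary to the definition of $N$.
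\end{proof}

\begin{mylem}\label{lem:monic}
Let $V$ be a valuation ring of height $1$ extending $\OO$, let $m,e\geq1$, and put $q=p^{m+e}$. Let $Q\in V[T]$ be monic of degree at most $e$, with coefficients which are $q$-th powers modulo $p$. For $f\in V$, there is $a\in V$ with $v(f-a^{p^m})\geq\min(1,v(Q(f)))/e^2$.
\end{mylem}
\begin{proof}
Put $s=\min(1,v(Q(f)))$. We may assume that $s>0$ and that $V$ is complete. Write $Q\equiv\sum c_i^qT^i$ modulo $p$, with $\sum c_iT^i$ monic, and let $\alpha_j$ be the roots of the latter polynomial. Then $Q\equiv\prod_j(T-\alpha_j^q)$ modulo $p$. So $v(f-\alpha^q)\geq s/e$ for some root $\alpha$, and hence for all its conjugates.

Let $p^ib\leq e$ be the number of these conjugates, with $p\nmid b$. Let $c\in V$ be their elementary symmetric function of degree $p^i$. Modulo elements of valuation at least $s/e$, we have
\[
c^q\equiv\binom{p^ib}{p^i}f^{p^i}\equiv b^qf^{p^i}.
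\]
Thus $v(f-(c/b)^{q/p^i})\geq s/(ep^i)\geq s/e^2$. Finally, $p^m$ divides $q/p^i$.
\end{proof}

\begin{myprop}\label{prop:mult}
A model $R$ whose special fibre satisfies $e(A)\leq e$ has property $\mathbf{P}(m,m+e,e^2)$ for every $m\geq1$.
\end{myprop}
\begin{proof}
Put $q=p^{m+e}$, and fix $f\in R$ and $x\in\MM(R)$. For a minimal prime $\eta$ of $A$, put $t_\eta=d_\eta^{m+e}(f)$. By \ref{cor:content}.(3), $f$ is a $q$-th power modulo $p^{t_\eta}$ in $R_\eta$. In view of \ref{para:shilov}, we look for $g$ in
\[
I=\ke\Big(R\to\prod_\eta R_\eta/p^{t_\eta}R_\eta\Big).
\]

\emph{Step 1: reduction to a monic equation.} Let $z$ be a maximal ideal containing the prime $\{h\in R\mid v_x(h)>0\}$, and let $R'$ be the strict henselization of $R_z$. It suffices to find a monic $Q\in R'[T]$ of degree at most $e$, with coefficients which are $q$-th powers modulo $p$, such that $Q(f)\in IR'$.

Indeed, let $V$ be a localization of $R'\otimes_{R_z}V_x$ at a prime over the maximal ideal of $V_x$. It is a valuation ring, faithfully flat and ind-\'etale over $V_x$. By \ref{lem:monic} and \ref{para:powers}, the valuation of $Q(f)$ in $V$ satisfies $\min(1,v(Q(f)))\leq e^2d^m_x(f)$. As $Q(f)\in IR'$, some $g\in I$ has $v_x(g)\leq v(Q(f))$.

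By flatness, $IR'$ consists of the elements vanishing in $R'_{\eta'}/p^{t_\eta}$ for every minimal prime $\eta'$ of $R'/\mm R'$, where $\eta$ is the image of $\eta'$.

\emph{Step 2: the irreducible components.} Let $\pp$ run through the kernels of the maps $R_z\to R_\eta$ for $\eta\subseteq z$ minimal. These are minimal primes of $R_z$, and each $\eta$ contains exactly one of them. The ring $A_z/\pp A_z$ is equidimensional, being a local ring of the special fibre of an integral $\OO$-scheme of finite type \cite[0B2J]{Stacks}.

We claim that every minimal prime $y$ of $A_z/\pp A_z$ is minimal in $A$. The ideal $\pp$ is finitely generated because $R_z/\pp$ is flat. So $h\pp=0$ for some $h\notin\pp$. By \ref{cor:content}, we have $h=p^\tau h_0$ in $R_y$ with $\bar h_0\neq0$. The element $\bar h_0$ is killed by $\pp$, hence by a power of $y$. As $A_y$ is reduced, $y$ is minimal.

Consequently, the multiplicity of $A_z/\pp A_z$ is $e_\pp=\sum_{\eta\supseteq\pp}\mult(A_z/\eta)$, and $\sum_\pp e_\pp\leq e$.

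\emph{Step 3: Noether normalization.} Fix $\pp$ and put $B=R'/\pp R'$. The ring $B/\mm B$ is equidimensional, say of dimension $d$. It has multiplicity $e_\pp$ and algebraically closed residue field. Choose $s_1,\dots,s_d\in R'$ generating a reduction of its maximal ideal \cite[14.14]{Mat}. Let $S$ be the strict henselization of $\OO[X_1,\dots,X_d]$ at $(\mm,X_1,\dots,X_d)$, and map it to $R'$ by $X_i\mapsto s_i$. The ring $B$ is the strict henselization of an $\OO[X]$-algebra of finite type at a quasi-finite point. So it is finite over $S$ \cite[18.5.11]{EGA}.

The ring $S$ is a normal domain, and its localization $S_\xi$ at $\xi=\mm S$ is a valuation ring with value group $v(L^\times)$. Thus $D=B\otimes_SS_\xi$ is finite and torsion-free over $S_\xi$, hence free. Its rank is the generic rank of $B/\mm B$ over $S/\mm S$, namely $e_\pp$ \cite[14.8, 14.13]{Mat}. By equidimensionality,
\begin{align}\label{eq:product}
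D/pD=\prod_{\eta'\supseteq\pp}R'_{\eta'}/pR'_{\eta'},
\end{align}
and each factor is free over $S_\xi/p$. The characteristic polynomial $P$ of $f$ on $D$ lies in $S[T]$, since $f$ is integral over $S$.

\emph{Step 4: splitting the characteristic polynomial.} On $(\OO/p)[X]$, project to the monomials whose exponents are all divisible by $q$. By \'etale base change, this extends to projections $\rho$ of $S/p$ and $S_\xi/p$ onto their subrings of $q$-th powers, linear over these subrings. Apply $\rho$ to the coefficients of $P$, and lift the result to a monic $Q_\pp\in S[T]$ of degree $e_\pp$.

Fix $\eta'\supseteq\pp$ and work modulo $p^{t_\eta}$. By \eqref{eq:product}, we have $P=P_1P_2$, where $P_1$ is the characteristic polynomial of $f$ on the factor indexed by $\eta'$. On this factor $f=w^q$ for some $w$. Since $P_1(T^q)=\det(T-w)^q$, the coefficients of $P_1$ are $q$-th powers. Hence
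\[
Q_\pp=\rho(P_1P_2)=P_1\,\rho(P_2).
\]
By the Cayley--Hamilton theorem, $Q_\pp(f)$ vanishes in $R'_{\eta'}/p^{t_\eta}$. The product $Q$ of the images of the $Q_\pp$ in $R'[T]$ is as required in Step 1.
\end{proof}

\section{Criteria and Purity for Perfectoidness}\label{sec:criteria}

\begin{mypara}\label{para:easy}
Let $R=\colim R_\lambda$ be as in one of the cases (a), (b), (c) of \ref{intro:valuative}. Then $R$ is $p$-root closed. Consider conditions (1)--(4) of \ref{intro:main}.

If (1) holds, then $\Omega^1_{R/\OO}=p\,\Omega^1_{R/\OO}$, which gives (2). If (2) holds, then $\Omega^1_{V_x/\OO}\to\Omega^1_{\kappa(x)/L}$ is almost surjective for every $x$, because its target is a quotient of $V_x\otimes_R\Omega^1_{R/\OO}[1/p]$. For a valuation ring of height $1$ extending $\OO$, this almost surjectivity is equivalent to being pre-perfectoid (\cite[10.17]{HePurity}, deduced from \cite[6.6.6]{GR}). So (3) holds. Trivially, (3) implies (4).
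\end{mypara}

\begin{myprop}\label{prop:uniform}
Assume that for every $m\geq1$ there is $t>0$ such that $d^m_x(f)>t$ for all $f\in R$ and $x\in\MM(R)$. Then $R$ is pre-perfectoid.
\end{myprop}
\begin{proof}
In case (a), let $r$ bound the defects. In the other cases, put $r=0$. Take $m=r+1$ and a corresponding $t\in v(L^\times)$. Lift $f\in R$ to a finite level. The compact sets $\{x\in\MM(R_\lambda)\mid d^m_x(f)\leq t\}$ form an inverse system with empty limit (\ref{para:distance}). Hence one of them is empty.

For this $\lambda$, the element $f$ is a $p$-th power modulo $p^{t/p^{2r(r+1)}}$ in $R_\lambda$. In case (a) this is \ref{thm:defect}, and in case (b) it is \ref{thm:seminormal}. In case (c), \ref{prop:split} gives $v(f-a^p)>t$ on $\Gamma(R_\lambda)$, hence everywhere, and we apply \eqref{eq:spectral}. The exponent does not depend on $f$, so \ref{lem:root}.(3) concludes.
\end{proof}

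\begin{mythm}\label{thm:valuative}
In cases {\rm(a), (b)} and {\rm(c)}, conditions {\rm(1), (2)} and {\rm(3)} are equivalent.
\end{mythm}
\begin{proof}
Condition (3) gives $d^m_x(f)=1$ for all $m$, $f$ and $x$. Apply \ref{prop:uniform} and \ref{para:easy}.
\end{proof}

\begin{mythm}\label{thm:purity}
Assume that we are in case {\rm(c)}, or in case {\rm(a)} or {\rm(b)} with multiplicities at most $e$. Then {\rm(4)} is equivalent to {\rm(1)}.
\end{mythm}
\begin{proof}
Assume (4), so that $d^n_y(f)=1$ for all $n$, $f$ and $y\in\Gamma(R)$. If the multiplicities are at most $e$, then \ref{prop:mult} and \ref{thm:max} give $d^m_x(f)\geq1/e^2$ for all $m$, $f$ and $x$. Thus \ref{prop:uniform} applies. In case (c), \ref{prop:split} and \ref{thm:max} give $d^1_x(f)=1$ for all $f$ and $x$. This suffices, as the proof of \ref{prop:uniform} uses only $m=1$ in that case.
\end{proof}

\begin{mythm}\label{thm:generic}
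In case {\rm(a)}, assume $(\mathbf{G})$. Then $R$ is pre-perfectoid if and only if $R_\xi$ is pre-perfectoid for every minimal prime $\xi$ of $R/\mm R$.
\end{mythm}
\begin{proof}
Localizations of pre-perfectoid algebras are pre-perfectoid. Conversely, let $r$ bound the defects, and lift $f\in R$ to a finite level. Let $Z_\lambda$ be the finite set of minimal primes $\eta$ of $R_\lambda/\mm R_\lambda$ such that $f$ is not a $p^{r+1}$-th power modulo $p$ in $R_{\lambda,\eta}$. By $(\mathbf{G})$, these sets form an inverse system.

An element $(\eta_\lambda)$ of the limit would define a minimal prime $\xi$ with $R_\xi=\colim R_{\lambda,\eta_\lambda}$, in which $f$ is not a $p^{r+1}$-th power modulo $p$. So the limit is empty, and hence some $Z_\lambda$ is empty. We conclude by \ref{thm:defect} and \ref{lem:root}.(3).
\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section, $L=\overline{\mathbb{Q}_p}$.

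\begin{myexample}[Unbounded defect]\label{exam:defect}
We use the well-known fact that a ramified cover of a perfectoid space need not be perfectoid. Choose $e\in\{2,3\}$ prime to $p$, and put
\[
R_n=\OO[u,y_n]/(u^e-y_n^{p^n}+1),\qquad y_n=y_{n+1}^p.
\]
These are models with smooth generic fibres and finite flat transition maps. Their special fibres $u^e=(y_n-1)^{p^n}$ have multiplicity at most $e$.

The colimit $R$ is finite over the pre-perfectoid algebra $\OO[y_0^{1/p^\infty}]$. Finite extensions of perfectoid fields are perfectoid \cite[3.7]{Sch}, so $R$ satisfies (3). But $y_n\mapsto1$ maps $R$ onto $k[u]/(u^2)$, where $u$ is not a $p$-th power. So $R$ is not pre-perfectoid.
\end{myexample}

\begin{myexample}[Unbounded multiplicity]\label{exam:mult}
Put $u_n=u^{1/p^n}$, $w_n=w^{1/p^n}$ and
\[
R_n=\OO[u]+w_n\OO[u_n,w_n].
\]
This is a model, generated by $u$ and the $w_nu_n^i$ with $i<p^n$. Its special fibre is seminormal, because $k(u)\cap k[u_n]=k[u]$. Condition $(\mathbf{G})$ holds. The Shilov boundary of the colimit $R$ is the Gauss point, which is also the generic point of $R/\mm R$. Its residue field is the fraction field of $\OO[u^{1/p^\infty},w^{1/p^\infty}]$, hence is pre-perfectoid. But $R$ surjects onto $\OO[u]$, so it is not pre-perfectoid. Thus seminormality, which suffices for the valuative criterion, does not suffice for purity.

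Now glue in a plane, by putting $R'_n=R_n\times_{\OO[u]}\OO[u,z]$, where $z\mapsto0$ in $\OO[u]$. Let the transition maps kill $z$. The colimit is still $R$. The special fibre of $R'_n$ consists of the pairs $(g_1,g_2)\in k[u_n,w_n]\times k[u,z]$ with $g_1(u_n,0)=g_2(u,0)$. This equation holds as soon as its $p$-th power does. So the special fibres have defect $0$, and yet (4) does not imply (1).
\end{myexample}

\begin{myexample}[Generic points without $(\mathbf{G})$]\label{exam:annuli}
Put $\eps_n=2^{-n}/10$ and $N_n=4p^n+1$. Choose $a_n\in\mm$ with $v(a_n)=p^{-n}(1/4+\eps_n)$. We define a tower of semi-stable curves, starting from $R_0=\OO[x_0,y_0]/(x_0y_0-a_0)$. For $n\geq1$, put $u_n=1+y_n^{N_n}$ and
\[
x_{n-1}=x_n^pu_n,\qquad y_{n-1}=(a_{n-1}/a_n^p)\,y_n^pu_n^{-1}.
\]
Let $R_n$ be obtained from $\OO[x_n,y_n]/(x_ny_n-a_n)$ by inverting $u_n$ and then the images of $u_{n-1},\dots,u_1$. Let $R$ be the colimit.

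Since $a_{n-1}/a_n^p\in\mm$, we have $R/\mm R=k[x_0^{1/p^\infty}]$. At its unique generic point $\xi$, each $x_n$ is a unit. As $N_nv(a_n)>1$, we get $u_n\equiv1$ and $x_{n-1}\equiv x_n^p$ modulo $p$ there. So $R_\xi$ is a pre-perfectoid valuation ring.

However, $x_0$ is not a $p$-th power modulo $p$ in any $R_n$. To see this, consider the derivation $\partial=x_n\partial_{x_n}-y_n\partial_{y_n}$ of $R_n$. It satisfies
\[
\partial x_0=x_0\prod_{j=1}^n\big(p-N_jy_j^{N_j}u_j^{-1}\big).
\]
At the generic point of the component $x_n=0$ of the special fibre of $R_n$, we have $v(x_0)=1/4+\eps_n$ and $v(y_j)=p^{-j}(\eps_j-\eps_n)$. The $j$-th factor has valuation $N_jv(y_j)\leq5\eps_j$. Hence $v(\partial x_0)\leq1/4+1/10+1/2<1$, and $\partial x_0\notin pR_n$. Therefore $R$ is not pre-perfectoid.
\end{myexample}

\begin{thebibliography}{99}

\bibitem{Bauer} H. Bauer, \emph{Minimalstellen von Funktionen und Extremalpunkte}, Arch. Math. 9 (1958), 389--393.

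\bibitem{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem{Dine} D. Dine, \emph{On Shilov boundaries, Rees valuations and integral extensions}, arXiv:2507.07091.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GT} S. Greco and C. Traverso, \emph{On seminormal schemes}, Compositio Math. 40 (1980), 325--365.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem{HS} R. Hartshorne and R. Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977), 45--79.

\bibitem{HePurity} T. He, \emph{Purity for perfectoidness}, arXiv:2405.03886.

\bibitem{HeSen} T. He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, J. Amer. Math. Soc., doi:10.1090/jams/1060; arXiv:2407.14488.

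\bibitem{KL} K. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem{Man} M. Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. 77 (1980), 61--74.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MR} V. Mehta and A. Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985), 27--40.

\bibitem{Raynaud} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem{Sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem{SchSurvey} P. Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013, 193--227.

\bibitem{Simons} S. Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. 40 (1972), 703--708.

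\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
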